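# Unified monogamy relation of the G-concurrence in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unified monogamy relations derived from the Coffman–Kundu–Wootters inequality are confined to qubits, because the concurrence violates that inequality for qutrits. We remove this restriction by using the G-concurrence, the determinantal extension of the concurrence to $d$ levels. For three qudits in any mixed state, we prove that its $\alpha$-th power is monogamous if and only if $\alpha\ge d/(d-1)$. The previously conjectured exponent was $d$. For any number of qudits, we prove that its square is monogamous in every dimension, and that the smallest admissible exponent tends to $1$ as $d$ grows. At the exponent $d/(d-1)$, the multipartite inequality holds up to a factor $7$, which determines the optimal decay of shared entanglement with the number of parties.

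## I. Introduction

Entanglement between two systems limits their entanglement with any other system. For a bipartite measure $E$ and parties $A$ and $\mathbf B=B_1\cdots B_n$, this is usually expressed as

$$E^\alpha(\rho_{A|\mathbf B})\ge\sum_{j=1}^nE^\alpha(\rho_{AB_j}).\tag{1}$$

A smaller exponent $\alpha$ gives a stronger statement. Coffman, Kundu and Wootters (CKW) proved (1) for the squared concurrence of three qubits [1], and Osborne and Verstraete proved it for any number of qubits [2].

Yang and Luo [3] placed the resulting relations for several qubit measures in one weighted form. Later work has refined the weights [4, 5] and added multiqubit residual terms [6]. The weighted relations take (1) as an input, and their bounds never exceed the one obtained by raising (1) to a power. Extending them therefore requires a new base inequality.

Beyond qubits, the concurrence violates the CKW inequality [7], and the entanglement of formation has no dimension-independent monogamy relation [8]. Some measures of a different kind do better. The squashed entanglement is monogamous in all dimensions [9], and the squared negativity was recently shown to be monogamous on tripartite pure states [10].

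The concurrence itself has a natural extension to $d$ levels, the G-concurrence of Gour [11], which quantifies entanglement of full Schmidt number. Gour conjectured a three-qudit monogamy inequality for it with exponent $d$ [12]. Gour and Guo proved a qualitative form of monogamy without an explicit exponent [13]. Nandi gave an argument for exponent $d$ on pure three-qudit states, and asked for the optimal exponent and for a multipartite extension [14]. That argument normalizes the pairwise and global terms differently, and we do not rely on it.

Here we determine the optimal three-qudit exponent, which is $d/(d-1)$. We also prove (1) for any number of qudits with $\alpha=2$ in every dimension. This contains the multiqubit inequality underlying [3] as the case $d=2$.

Sec. II collects the definitions and a lemma on the convex roof. Sec. III proves the tripartite relation in Theorem 1 and the multipartite relations in Theorems 2 and 3, and then applies them to other measures. Sec. IV gives the examples that establish optimality, and Sec. V concludes.

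## II. Preliminaries

Throughout, $A$ and each $B_j$ have dimension $d\ge2$, and

$$p=\frac d{d-1}.$$

### A. G-concurrence

For a bipartite vector $\phi$, not necessarily normalized, and a positive operator $\rho$, define [11]

$$G(\phi)=d(\det\rho_A)^{1/d},\qquad G(\rho)=\inf\sum_kG(\phi_k).$$

Here $\rho_A$ is the reduced operator of $\phi$, and the infimum is over decompositions $\rho=\sum_k|\phi_k\rangle\langle\phi_k|$. The function $G$ is convex and positively homogeneous, takes values in $[0,1]$ on states, and equals the concurrence when $d=2$.

If $X$ acts on $A$, or on the other system when that also has dimension $d$, then

$$G(X\rho X^\dagger)=|\det X|^{2/d}G(\rho).\tag{2}$$

Indeed, an invertible $X$ maps decompositions bijectively, and a singular $X$ makes both sides vanish.

We use the following standard fact twice. A finite, convex, positively homogeneous function $\Gamma$ on the cone of positive operators has a *supporting operator* at the interior point $I$. This is a Hermitian $Y$ with $\operatorname{Tr}YN\le\Gamma(N)$ for all $N\ge0$, and equality at $N=I$.

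### B. Operator form of a pure state

Let $\psi$ be a pure state of $ABC$ with $\rho_A=I/d$, where $B$ has dimension $d$ and $C$ is arbitrary. Then

$$|\psi\rangle=d^{-1/2}\sum_i|i\rangle\otimes V|i\rangle$$

for an isometry $V:\mathbb C^d\to\mathcal H_B\otimes\mathcal H_C$. For $\xi\in\mathcal H_C$ and $\chi\in\mathcal H_B$, put

$$K_\xi=(I\otimes\langle\xi|)V,\qquad L_\chi=(\langle\chi|\otimes I)V,\qquad Q_\chi=L_\chi^\dagger L_\chi .$$

Thus $\langle\chi|K_\xi|w\rangle=\langle\xi|L_\chi|w\rangle$. Decompositions of $\rho_{AB}$ correspond to rank-one measurements on $C$ [15], so

$$G(\rho_{AB})=\inf\Big\{\sum_k|\det K_{\xi_k}|^{2/d}:\ \sum_k|\xi_k\rangle\langle\xi_k|=I\Big\}.\tag{3}$$

The next lemma rests on the fact that every two-dimensional space of square matrices contains a nonzero singular matrix. The use of singular matrices to simplify decompositions for $G$ goes back to [13] and also appears in [14].

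**Lemma 1.** Suppose that $G=G(\rho_{AB})>0$.

(a) Let $\mathcal S$ be $\mathcal H_C$, or the range of $L_\chi$ for some unit vector $\chi$. Then $\mathcal S$ contains a unit vector $\xi$ with $G\le|\det K_\xi|^{2/d}$.

(b) There are a unit vector $\xi_0$ and a number $\mu\in[0,1)$ such that $K_0=K_{\xi_0}$ satisfies $G\le(1-\mu)|\det K_0|^{2/d}$. Moreover, for each unit $\chi$ there is a vector $w$ with

$$\langle\chi|K_0|w\rangle=1,\qquad\|L_\chi w\|^2\le1+\mu .$$

**Proof.** Replacing $I$ by $N\ge0$ in (3) defines a convex, positively homogeneous function of $N$. Its supporting operator $Z$ satisfies

$$\operatorname{Tr}Z=G,\qquad\langle\xi|Z|\xi\rangle\le|\det K_\xi|^{2/d}.$$

Every two-dimensional subspace contains a nonzero $\xi$ with $\det K_\xi=0$. Hence $Z$, and every compression of $Z$, has at most one positive eigenvalue.

If $\xi$ is orthogonal to the range of $L_\chi$, then $\langle\chi|K_\xi=0$, so $\langle\xi|Z|\xi\rangle\le0$. It follows that $\operatorname{Tr}Z$ is at most the trace of the compression of $Z$ to $\mathcal S$. That trace is at most the largest eigenvalue of the compression, which proves (a).

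For (b), let $\xi_0$ be the eigenvector of $Z$ with positive eigenvalue $z_0$, and write $G=z_0(1-\mu)$. The other eigenvalues are nonpositive and sum to $-\mu z_0$, so

$$Z/z_0\ge(1+\mu)|\xi_0\rangle\langle\xi_0|-\mu I .$$

Write $\xi_0=u+v$, with $u$ in the range of $L_\chi$ and $v$ orthogonal to it. Since $\langle v|Z|v\rangle\le0$, we get $(1+\mu)\|v\|^2\le\mu$, that is, $\|u\|^2\ge1/(1+\mu)$. Choose $w$ with $L_\chi w=u/\|u\|^2$. ∎

### C. Fully entangled fraction

Let $K_k=K_{\xi_k}$ for an orthonormal basis $\{\xi_k\}$ of $\mathcal H_C$. The largest overlap of $\rho_{AB}$ with a maximally entangled state is

$$F=\max_Ud^{-2}\sum_k|\operatorname{Tr}K_kU^\dagger|^2,$$

where $U$ is unitary. Polar decomposition gives the first inequality below for every unit $\xi$. The second then follows from Lemma 1(a) and the arithmetic–geometric mean (AM–GM) inequality:

$$(\operatorname{Tr}|K_\xi|)^2\le d^2F,\qquad G(\rho_{AB})\le F.\tag{4}$$

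The uniform average over unit vectors obeys

$$\int\langle\chi|X|\chi\rangle\langle\chi|Y|\chi\rangle\,d\chi=\frac{\operatorname{Tr}X\operatorname{Tr}Y+\operatorname{Tr}XY}{d(d+1)}.\tag{5}$$

For an optimal $U$, put $y_\chi=\langle\chi|UQ_\chi U^\dagger|\chi\rangle=\sum_k|\langle\chi|K_kU^\dagger|\chi\rangle|^2$, and put $\lambda_\chi=\operatorname{Tr}Q_\chi$. As in [16],

$$\int y_\chi\,d\chi=\frac{dF+1}{d+1},\qquad\int\lambda_\chi\,d\chi=1.\tag{6}$$

Finally, projectors $\Pi_j$ onto maximally entangled states of $AB_j$ satisfy $\|\Pi_j\Pi_k\|=1/d$ for $j\ne k$. The norm of $\sum_{j\in J}\Pi_j$ equals that of the block matrix $(\Pi_j\Pi_k)$, which is at most $1+(|J|-1)/d$. This gives the familiar sharing bound (see [17]) for the fractions $F_j$ of the pairs $AB_j$:

$$\sum_{j\in J}(dF_j-1)\le d-1\qquad\text{for every set }J\text{ of partners}.\tag{7}$$

## III. Monogamy relations of multipartite entangled qudit systems

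Write $G_j=G(\rho_{AB_j})$.

*Definition 1.* The monogamy exponent $\alpha_d$ is the smallest $\alpha$ for which $G$ satisfies (1) for every $n$ and every state of $n+1$ systems of dimension $d$.

For fixed $n$ and $\alpha>1$, let $\kappa$ be the supremum of $(\sum_jG_j^\alpha)^{1/\alpha}$ over pure states with $\rho_A=I/d$. By (3), each $G_j$ is an infimum of continuous functions of $V$. It is therefore upper semicontinuous, and the supremum is attained. Every positive operator $\rho$ then satisfies

$$\Big(\sum_jG_j^\alpha\Big)^{1/\alpha}\le\kappa\,G(\rho_{A|\mathbf B}).\tag{8}$$

For a vector with invertible $\rho_A$, this follows by applying (2) on $A$. For singular $\rho_A$, both sides vanish. The mixed case follows by summing over a decomposition, because the left side is convex and homogeneous. Thus (1) is equivalent to $\kappa\le1$.

### A. Tripartite entangled qudit systems

**Theorem 1.** Every state of three $d$-level systems satisfies

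$$G^p(\rho_{A|B_1B_2})\ge G^p(\rho_{AB_1})+G^p(\rho_{AB_2}).\tag{9}$$

Equality is attained for every pair of nonnegative values with $G_1^p+G_2^p\le1$. Hence $G^\alpha$ is monogamous on three qudits if and only if $\alpha\ge p$.

**Proof.** By (8), it suffices to treat a pure state as in Sec. II B, with $B=B_1$ and $C=B_2$. Both $K_\xi$ and $L_\chi$ are now square matrices. Lemma 1(a), applied to each partner, gives unit vectors $\xi$ and $\chi$ with

$$G_1^d\le\det K_\xi^\dagger K_\xi,\qquad G_2^d\le\det L_\chi^\dagger L_\chi .$$

If a pairwise value is zero, any unit vector will do. Define $a=V^\dagger(\chi\otimes\xi)$ and

$$P_1=V^\dagger\big[(I-|\chi\rangle\langle\chi|)\otimes|\xi\rangle\langle\xi|\big]V,\qquad P_2=V^\dagger\big[|\chi\rangle\langle\chi|\otimes(I-|\xi\rangle\langle\xi|)\big]V .$$

Then $\|a\|\le1$, $P_1+P_2\le I$, and each $P_j$ is positive with rank at most $d-1$. Also

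$$K_\xi^\dagger K_\xi=P_1+|a\rangle\langle a|,\qquad L_\chi^\dagger L_\chi=P_2+|a\rangle\langle a| .$$

If $a=0$, both determinants vanish. Otherwise let $P_j'$ be the compression of $P_j$ to $a^\perp$. Expanding in a basis whose first vector is parallel to $a$ gives

$$\det(P_j+|a\rangle\langle a|)=\det P_j+\|a\|^2\det P_j'\le\det P_j' .$$

By AM–GM in dimension $d-1$,

$$G_1^p+G_2^p\le\frac{\operatorname{Tr}P_1'+\operatorname{Tr}P_2'}{d-1}\le1 .$$

This proves (9), and hence the inequality for all larger exponents. The equality cases are constructed in Sec. IV A. Those with $G_1,G_2>0$ violate (1) for every $\alpha<p$. ∎

### B. Multipartite entangled qudit systems

**Theorem 2.** For all $d\ge2$ and all $n$, every state of $n+1$ systems of dimension $d$ satisfies

$$G^2(\rho_{A|\mathbf B})\ge\sum_{j=1}^nG^2(\rho_{AB_j}).\tag{10}$$

**Theorem 3.** For the same states,

$$\sum_{j=1}^nG^p(\rho_{AB_j})\le7\,G^p(\rho_{A|\mathbf B}).\tag{11}$$

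For a smaller exponent, no such bound holds with a constant independent of $n$. Moreover,

$$\frac d{d-1}\le\alpha_d\le\min\Big\{2,\ \frac d{d-1}+\frac{\ln7}{\ln(6d/7)}\Big\}.\tag{12}$$

In particular, $\alpha_d\to1$ as $d\to\infty$.

As in [2], we study the effect of measuring one partner. No formula for the convex roof is available, so we do this at a state that attains $\kappa$. Lemma 2 shows that, at such a state, the operators $Q_\chi$ are close to multiples of the identity. Lemmas 3 and 4 show that this forces the G-concurrence of that partner to be small.

Fix a partner $B$, and let $C$ consist of all the others. For unit $\chi$, let $M_\chi$ and $m_\chi$ be the largest and smallest eigenvalues of $Q_\chi$, and put

$$D_\chi=d(\det Q_\chi)^{1/d},\qquad g_\chi=\lambda_\chi-D_\chi\ge0,$$

$$\Delta=\max_\chi(M_\chi-m_\chi),\qquad\bar m=\max_\chi m_\chi .$$

**Lemma 2.** Let $\psi$ attain $\kappa$, let $B=B_j$ with $G_j>0$, and put $\theta=(G_j/\kappa)^\alpha$. Then every unit $\chi$ satisfies

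$$\lambda_\chi-\theta\le(1-\theta)^{1-1/\alpha}D_\chi .\tag{13}$$

In particular, $g_\chi\le\theta$.

**Proof.** Let $\beta=\alpha/(\alpha-1)$ and $t_k=(G_k/\kappa)^{\alpha-1}$. Then

$$\sum_kt_k^\beta=1,\qquad\sum_kt_kG_k=\kappa,\qquad t_j^\beta=\theta,\qquad t_jG_j=\kappa\theta .$$

For $N\ge0$ acting on $B$, let $G_k(N)$ denote the pairwise values of the vector $\sqrt N\psi$. Its global G-concurrence is

$$f(N)=\det\big(V^\dagger(N\otimes I)V\big)^{1/d}.$$

By (2), $G_j(N)=(\det N)^{1/d}G_j$. For $k\ne j$, the reduced operator on $AB_k$ is linear in $N$. Hence $H(N)=\sum_{k\ne j}t_kG_k(N)$ is convex and homogeneous, and has a supporting operator $Y$.

Hölder's inequality and (8) give

$$\operatorname{Tr}YN+\kappa\theta(\det N)^{1/d}\le\kappa f(N),$$

with equality at $N=I$. Both sides are smooth there, so their derivatives agree. This yields

$$Y=\frac\kappa d(\omega-\theta I),\qquad\omega=\operatorname{Tr}_CVV^\dagger .$$

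Now take $N=|\chi\rangle\langle\chi|$, and note that $\langle\chi|\omega|\chi\rangle=\lambda_\chi$ and $f(N)=D_\chi/d$. Hölder's inequality over the indices $k\ne j$, followed by (8), gives

$$\frac\kappa d(\lambda_\chi-\theta)\le H(N)\le(1-\theta)^{1/\beta}\,\frac\kappa d\,D_\chi .\qquad∎$$

**Lemma 3.** For any state as in Sec. II B, $G=G(\rho_{AB})$ satisfies

$$G\le\Delta+\bar m/d,\tag{14}$$

$$G^d\le\min\{1,\bar m+\Delta\}\,(\Delta^2/\bar m)^{d-1}\qquad\text{if }\bar m>0.\tag{15}$$

Consequently, $G\le(1+1/d)\Delta$.

**Proof.** Use $y_\chi\le M_\chi$ and $\lambda_\chi\ge M_\chi+(d-1)m_\chi$ in (6). This gives

$$dF=\int\big[(d+1)y_\chi-\lambda_\chi\big]d\chi\le d\Delta+\bar m,$$

and (14) follows from (4).

For (15), assume $G>0$ and choose $\chi$ with $m_\chi=\bar m$. By Lemma 1(a), there is a unit vector $w$ such that $\xi=L_\chi w/\|L_\chi w\|$ satisfies $G^d\le|\det K_\xi|^2$.

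For a unit vector $c\perp w$, put $X=\operatorname{Tr}_C\big(V|c\rangle\langle w|V^\dagger\big)$. Every unit $b\in\mathcal H_B$ satisfies

$$|\langle b|X|b\rangle|=|\langle w|Q_b|c\rangle|\le\Delta/2 .$$

The operator norm is at most twice the numerical radius, so $\|X\|\le\Delta$. Since $K_\xi c=X\chi/\|L_\chi w\|$, we obtain $\|K_\xi c\|^2\le\Delta^2/\bar m$. Also

$$\|K_\xi w\|^2\le\max_bM_b\le\min\{1,\bar m+\Delta\}.$$

Hadamard's inequality, in an orthonormal basis containing $w$, gives (15).

If $\bar m\le\Delta$, the last assertion follows from (14). Otherwise (15) gives $G^d\le2\Delta^d\le(1+1/d)^d\Delta^d$. ∎

**Lemma 4.** Omitting the index $\chi$, we have

$$(\sqrt M-\sqrt m)^2\le g,\qquad(M-m)^2\le\frac4dDg+2g^2 .$$

**Proof.** If $D=0$, then $m=0$ and $g\ge M$, so both claims hold. Otherwise rescale so that $\det Q=1$ and $D=d$. Then $g$ is the sum of $\varphi(q)=q-1-\ln q\ge0$ over the eigenvalues $q$ of $Q$. Put

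$$u=(\sqrt M-\sqrt m)^2,\qquad s=\sqrt{Mm},\qquad h=2\varphi(s).$$

Then $g\ge\varphi(M)+\varphi(m)=u+h$, which proves the first claim.

We also have $s-1\le h+\sqrt h$. This is trivial for $s\le1$. For $s=e^t$ with $t>0$, it follows from $s-1=h/2+t$ and $h\ge t^2$. Using $4u\sqrt h\le u^2+4h$, we conclude that

$$(M-m)^2=u^2+4us\le4(u+h)+2(u+h)^2\le4g+2g^2 .\qquad∎$$

Both theorems use the following consequence of (4) and (7). If $\kappa>1$, then a state attaining $\kappa$ has a partner whose value $G=G_j$ satisfies

$$G>0,\qquad(d-1)G^\alpha>dG-1 .\tag{16}$$

Otherwise, summing over the partners with $G_j>0$ would give $\kappa^\alpha\le1$. For this partner $\theta<G^\alpha$, so proving $G^\alpha\le\theta$ gives a contradiction.

**Proof of Theorem 2.** For $d=2$, this is the Osborne–Verstraete inequality [2]. Let $d\ge3$ and $\alpha=2$, and suppose that $\kappa>1$. Choose a partner satisfying (16), which here means $0<G<1/(d-1)$. Thus

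$$\theta<G^2<(d-1)^{-2}.$$

By (13) and $\sqrt{1-\theta}\le1-\theta/2$,

$$g_\chi\le\theta(1-D_\chi/2).\tag{17}$$

With $r=1-D_\chi/2$, Lemma 4 gives $(M_\chi-m_\chi)^2\le\theta\big[\tfrac8dr(1-r)+2\theta r^2\big]$. Maximizing over $r$, we find

$$\Delta^2\le\frac{8\theta}{d(4-d\theta)}.\tag{18}$$

If $d\ge4$, then $d\theta<4/9$. Lemma 3 gives

$$G^2\le\frac{9(d+1)^2}{4d^3}\,\theta\le\frac{225}{256}\,\theta,$$

a contradiction.

It remains to treat $d=3$. Put $x=\sqrt\theta$, so that $0<x<G<1/2$.

*Step 1: $x<5/13$.* Hadamard's inequality and AM–GM give $\det Q_\chi\le y_\chi(\lambda_\chi-y_\chi)^2/4$. Put $\ell=(9F-1)/8\le1$. Hölder's inequality and (6) imply

$$\Big(\int D_\chi\,d\chi\Big)^3\le1-3\ell^2+2\ell^3 .$$

Averaging (13) gives $\int D_\chi\,d\chi\ge\sqrt{1-x^2}$. Hence

$$1-1.5x^2+0.375x^4\le(1-x^2)^{3/2}\le1-3\ell^2+2\ell^3 .$$

The last expression decreases strictly on $[0,1]$. At $\ell=0.8x$ it is already below the first expression, because $1.024x-0.375x^2<0.42$ for $x\le1/2$. Therefore $\ell\le0.8x$, that is,

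$$9F\le1+6.4x .\tag{19}$$

Since $F\ge G>x$, we get $x<5/13$. Equation (18) now gives $\Delta^2\le3x^2/4$.

*Step 2: $x>1/5$.* Some $\chi$ has $\lambda_\chi\ge1$, so $\bar m\ge(1-2\Delta)/3$. If $x\le1/5$, then $\Delta\le0.87x$ and $\bar m\ge1.08x$. By (15),

$$G^3\le\Big(\frac1{1.08}+\frac{0.87}{1.08^2}\Big)\frac9{16}\,x^3<x^3,$$

contrary to $G>x$.

*Step 3: the range $1/5<x<5/13$ is impossible.* Take $K_0$ and $\mu$ from Lemma 1(b), and put $a=K_0^\dagger\chi$. That lemma provides $c\perp a$ with

$$\langle a+c|Q_\chi|a+c\rangle\le(1+\mu)\|a\|^4 .$$

Omit the index $\chi$. If $c\ne0$, let $t=\langle c|Q|c\rangle/\|c\|^2$. From $(M-Q)(Q-m)\ge0$ and Lemma 4,

$$|\langle a|Q|c\rangle|^2\le\|a\|^2\|c\|^2(M-t)(t-m)\le g\|a\|^2\langle c|Q|c\rangle,$$

where we used $(M-t)(t-m)\le t(\sqrt M-\sqrt m)^2$. Completing the square gives the following bound, which also holds when $c=0$:

$$\langle a|Q_\chi|a\rangle\le(1+\mu)\|a\|^4+g_\chi\|a\|^2 .\tag{20}$$

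By (17), $g_\chi\le\epsilon(2-\lambda_\chi)$, where $\epsilon=x^2/(2-x^2)$. Put

$$P=K_0^\dagger K_0,\qquad T=\operatorname{Tr}P,\qquad z=(\det P)^{1/3}.$$

Apply (5), using a basis of $\mathcal H_C$ that contains $\xi_0$ and the identity $\sum_kK_k^\dagger K_k=I$. This gives

$$12\int\langle a|Q_\chi|a\rangle\,d\chi=\sum_k|\operatorname{Tr}K_kK_0^\dagger|^2+T\ge T^2+T,$$

$$12\int\|a\|^4d\chi=T^2+\operatorname{Tr}P^2,\qquad12\int(2-\lambda_\chi)\|a\|^2d\chi\le5T .$$

AM–GM gives $\operatorname{Tr}P^2\le T^2-6z^2$. Averaging (20) therefore yields

$$1-5\epsilon\le(1+2\mu)T-6(1+\mu)z^2/T .\tag{21}$$

Next, $z\ge G/(1-\mu)>(1+\mu)x$. Applying AM–GM to the singular values of $K_0$, and then using (4) and (19), we get

$$T\le(\operatorname{Tr}|K_0|)^2-6z\le1+0.4x-6x\mu\le15/13 .$$

The right side of (21) is thus at most

$$1+0.4x-5.2x^2+\mu(2-5.2x-15.6x^2)-12x\mu^2 .$$

For $x\ge1/5$, the terms containing $\mu$ total at most $0.336\mu-2.4\mu^2<0.012$. Also $5\epsilon\le2.7x^2$, because $x<5/13$. Hence (21) implies

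$$2.5x^2-0.4x<0.012 .$$

The left side is at least $0.02$ for $x\ge1/5$. This contradiction completes the proof. ∎

**Proof of Theorem 3.** Take any $\alpha>1$ and any partner as in Lemma 2, and write $G=G_j$. We first show that

$$G^p\le7\theta .\tag{22}$$

Lemmas 2 and 4 give $\Delta\le\theta+2\sqrt{\theta\bar m}$. If $\bar m\le4\theta$, then (14) gives

$$G^p\le G\le5\theta+4\theta/d\le7\theta .$$

If $\bar m>4\theta$, then (15) gives $G^p\le\Delta^2/\bar m\le25\theta/4$. This proves (22).

For $\alpha=p$, (22) says that $\kappa^p\le7$, so (11) follows from (8).

Now let $G_*=7/(6d)$ and $\alpha=p+\ln7/\ln(6d/7)$, so that $G_*^{\alpha-p}=1/7$. The concave function

$$t\mapsto dt-1-(d-1)t^\alpha$$

vanishes at $1$. It is nonnegative at $G_*$, because $G_*^\alpha\le1/(6d)$. If $\kappa>1$, a partner satisfying (16) must therefore have $G<G_*$. Then (22) gives $G^\alpha\le G^p/7\le\theta$, a contradiction.

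Together with Theorem 2, this proves the upper bound in (12). The lower bound and the optimality of the exponent in (11) follow from Sec. IV A. ∎

### C. Relations for other entanglement measures

The theorems also give lower bounds on the measures considered in [3], now in any dimension.

**Corollary 1.** Let $E$ be a convex-roof measure with $E(\phi)\ge h(G(\phi))$ on pure states, where $h$ is convex and nondecreasing. Then

$$E(\rho_{A|\mathbf B})\ge h(\mathcal G),\qquad\mathcal G=\Big(\sum_jG_j^\alpha\Big)^{1/\alpha}.$$

This holds for every $\alpha\ge\alpha_d$, in particular for $\alpha=2$. For three parties, it holds with $\alpha=p$.

**Proof.** Jensen's inequality gives $E(\rho)\ge h(G(\rho))$. Now apply Theorems 1–3. ∎

Let $C$ be the concurrence, $N_c$ the convex-roof extended negativity and $E_f$ the entanglement of formation, all normalized as in [3]. Across the cut $A|\mathbf B$, we obtain

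$$C\ge\sqrt{\tfrac{2(d-1)}d}\,\mathcal G,\qquad N_c\ge(d-1)\mathcal G,\qquad E_f\ge-\log_2\!\Big(1-\tfrac{d-1}d\,\mathcal G^2\Big).$$

The first two pure-state bounds follow from AM–GM applied to pairwise products of Schmidt coefficients. The third follows from the first, since the von Neumann entropy is at least the Rényi-2 entropy. It holds equally for the Rényi-$q$ entanglement with $0<q\le2$.

## IV. Examples

### A. W-type qudit states

Let $\eta_j\ge0$ with $\sum_j\eta_j=1$, and define

$$V|0\rangle=|0\cdots0\rangle,\qquad V|i\rangle=\sum_{j=1}^n\sqrt{\eta_j}\,|0\cdots0\,i\,0\cdots0\rangle\quad(1\le i\le d-1),$$

where the entry $i$ is in position $j$. For $d=2$, these are W states up to a local unitary.

For the partner $B_j$, every $K_\xi$ is upper triangular. Its diagonal is $\langle\xi|0\cdots0\rangle$ times $(1,\sqrt{\eta_j},\dots,\sqrt{\eta_j})$. All decompositions in (3) therefore have the same value, and

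$$G_j=\eta_j^{1/p},\qquad G(\psi_{A|\mathbf B})=1 .$$

Now apply to $A$ an operator $X$ with $\operatorname{Tr}X^\dagger X=d$ and $|\det X|^{2/d}=t\in[0,1]$. The state remains normalized, and all the values are multiplied by $t$. This gives every equality case claimed in Theorem 1. In particular, no larger lower bound in terms of $G_1$ and $G_2$ alone is possible, whatever weights are used.

For three qutrits with $\eta_1=\eta_2=1/2$, we have $G_1=G_2=2^{-2/3}$. The exponent $d=3$ gives the lower bound $2^{-1/3}$ on the global G-concurrence, whereas Theorem 1 gives the exact value $1$.

For $\eta_j=1/n$, we have $\sum_jG_j^\alpha=n^{1-\alpha/p}$, which is unbounded when $\alpha<p$. Combining this example with (11) gives

$$n^{-(d-1)/d}\le\max_\rho\min_jG(\rho_{AB_j})\le(7/n)^{(d-1)/d}.$$

### B. Antisymmetric three-qutrit state

The totally antisymmetric state has $C^2(\rho_{AB_1})=C^2(\rho_{AB_2})=1$ and $C^2(\psi_{A|B_1B_2})=4/3$, so it violates the CKW inequality [7]. Its matrices $K_\xi$ are antisymmetric of odd order, and hence singular. Thus $G_1=G_2=0$, while the global G-concurrence is $1$. The violation comes entirely from pairwise entanglement of Schmidt number two.

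## V. Conclusion

The CKW and Osborne–Verstraete inequalities hold in every dimension once the concurrence is extended as the G-concurrence. For three qudits, the optimal exponent is $d/(d-1)$, and the resulting bound is attained for all admissible pairwise values. For any number of qudits, the exponent is at most $2$ and tends to $1$ in high dimension. These results supply the base inequality needed to use the weighted relations of [3–5] beyond qubits.

Two limitations remain. The G-concurrence vanishes on states of Schmidt number below $d$, so these relations do not constrain entanglement of lower dimension. Also, for $d\ge3$ and more than two partners, we have not determined whether the constant $7$ in (11) can be replaced by $1$, which would give $\alpha_d=d/(d-1)$.
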